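\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\cpb{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Circle actions and the Yamabe invariant of rational blowdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \c Suvaina's formula for the Yamabe invariant of a class of symplectic $4$-manifolds obtained by rational blowdown. The original proof uses three families of asymptotically locally Euclidean metrics. We use only a circle action on each of the pieces that are glued in.
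\end{abstract}

\maketitle

\section{Introduction}

In dimension four the Yamabe invariant is sensitive to the smooth structure. A negative value is usually computed in two steps: Seiberg--Witten theory bounds the invariant from above, and a family of metrics shows that the bound is sharp. LeBrun \cite{L96,L99} carried out both steps for complex surfaces of general type, and found the value $-4\pi\sqrt{2c_1^2}$, where $c_1^2$ is taken on the minimal model. His upper bound remains valid for symplectic manifolds of general type. \c Suvaina proved that it is sharp for the following ones, which need not be complex.

\begin{main}[\c Suvaina \cite{S14}]\label{main}
Let $M$ be a compact complex surface, and let $C_1,\dots,C_k\subset M$ be disjoint chains of rational curves, where $C_i$ is the exceptional set of the minimal resolution of $\frac1{n_i^2}(1,n_im_i-1)$, with $0<m_i<n_i$ coprime. Contract the chains to get an orbifold $\wh M$. Then contract all the $(-2)$-curves in the smooth locus of $\wh M$ to get an orbifold $\wh M'$. Suppose that $K_{\wh M'}$ is ample. Then the generalized rational blowdown $N$ of $M$ along the $C_i$ is a minimal symplectic $4$-manifold of general type, and for all $l\ge0$
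\[
Y(N\#l\cpb)=Y(N)=Y^{orb}(\wh M)=Y^{orb}(\wh M')=-4\pi\sqrt{2c_1^2(N)}.
\]
\end{main}

In \cite{S14} the theorem is applied to examples at every point of the half-Noether line. Its proof there grafts asymptotically locally Euclidean (ALE) metrics onto the K\"ahler--Einstein metric of $\wh M'$. These are the Ricci-flat metrics on rational homology balls from \cite{S12}, Kronheimer's metrics \cite{Kr} at the rational double points, and the Burns metric at the blown-up points. A second argument, based on conformal compactifications of ALE spaces \cite{Vi} and on a theorem of Akutagawa \cite{Ak}, gives the two orbifold invariants.

We show that no special metric is needed on these pieces. Each of them carries a circle action which is linear at infinity. We call such a space an \emph{$S^1$-filling} (Definition \ref{filling}), and we prove the following.

\begin{main}\label{monotone}
Let $X$ be a compact $4$-orbifold with isolated singularities. Let $X'$ be obtained from $X$ by replacing a neighborhood of a point, singular or not, with an $S^1$-filling. Then
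\[
\min\{Y^{orb}(X'),0\}\ \ge\ \min\{Y^{orb}(X),0\}.
\]
\end{main}

Each step in the sequence $\wh M',\ \wh M,\ N,\ N\#l\cpb$ consists of such replacements. It is therefore enough to bound the first invariant from below and the last from above. The two bounds agree, and all the equalities in Theorem \ref{main} follow at once.

The two ideas behind Theorem \ref{monotone} are known. The first is Cheeger's deformation \cite{Ch}. Paternain and Petean \cite{PP} used it to show that a manifold with a nontrivial circle action, or more generally an $\mathcal F$-structure, has nonnegative Yamabe invariant. The second is O.~Kobayashi's connected sum inequality \cite{KoO}, extended to sums at orbifold points by Akutagawa and Botvinnik \cite{AB03,AB04}; see also \cite[Theorem A]{Ak}. Akutagawa used that extension to compute the orbifold invariant of the canonical model of a surface of general type \cite[Theorem B]{Ak}, and \c Suvaina adapted his argument. Our contribution is to apply the first idea to the compactified fillings, so that the second one does all the gluing. We prove both statements in full, in the form that we need.

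Apart from standard facts, we quote three results, all of which are also used in \cite{S14}. They are Symington's theorem, which defines the symplectic manifold $N$, the Aubin--Yau theorem for orbifolds, and LeBrun's upper bound. Sect.~\ref{surgery} describes the surgery and the circle actions. Sect.~\ref{yamabe} proves Theorem \ref{monotone} and then Theorem \ref{main}.

\section{The rational blowdown and its circle actions}\label{surgery}

Fix coprime integers $0<m<n$. The group $\Gamma_{n,m}=\frac1{n^2}(1,nm-1)\subset U(2)$ is generated by $\operatorname{diag}(\xi,\xi^{nm-1})$, where $\xi=e^{2\pi i/n^2}$. Put $f=xy-z^n$, and let the $n$-th roots of unity act on $\CC^3$ by
\[
\zeta\cdot(x,y,z)=(\zeta x,\zeta^{-1}y,\zeta^mz).
\]
This action preserves $f$ and is free away from the origin. The map $(w_1,w_2)\mapsto(w_1^n,w_2^n,w_1w_2)$ gives an identification
\begin{equation}\label{cone}
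\CC^2/\Gamma_{n,m}=\{f=0\}/\ZZ_n .
\end{equation}
For small $\varepsilon>0$, the quotient by $\ZZ_n$ of the part of $\{f=\varepsilon\}$ in the closed unit ball is the Milnor fiber $B_{n,m}$. It is a rational homology ball bounded by $S^3/\Gamma_{n,m}$; see \cite[Sect.~3]{LM}.

The \emph{generalized rational blowdown} \cite{FS,Pa} replaces a closed regular neighborhood $W_i$ of each chain $C_i$ with $B_{n_i,m_i}$. Equivalently, it replaces a conical neighborhood of each singular point of $\wh M$ with the Milnor fiber. Diffeomorphisms of the boundary extend over the rational ball, so the result $N$ does not depend on the gluing maps. We write $M_0=M\setminus\bigcup\operatorname{int}W_i$ for the common part of $M$ and $N$.

\begin{thm}[Symington {\cite[Theorem 1.3]{Sy}}]\label{sym}
Let $\omega$ be a symplectic form on $M$ for which the spheres of the chains are symplectic and meet positively. For suitable neighborhoods $W_i$ and gluing maps, $\omega|_{M_0}$ extends to a symplectic form $\omega_N$ on $N$.
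\end{thm}

In Theorem \ref{main} the surface $M$ is a resolution of the projective surface $\wh M'$, so it is projective. We take $\omega$ to be any K\"ahler form on $M$, and write $K_N=-c_1(N,\omega_N)$. A symplectic $4$-manifold is \emph{minimal} if it has no symplectic sphere of square $-1$. A minimal one is \emph{of general type} if $K^2>0$ and $K\cdot[\omega]>0$ \cite{L96}.

\begin{prop}\label{numbers}
Under the hypotheses of Theorem \ref{main}, $c_1^2(N)=K_{\wh M'}^2>0$ and $K_N\cdot[\omega_N]>0$.
\end{prop}

\begin{proof}
We use real cohomology. Let $D$ be the pullback of $K_{\wh M'}$ to $M$. Contracting $(-2)$-curves is crepant, so $K_M-D$ is a linear combination of curves in the chains. Hence $D$, $K_M$ and $K_N$ have the same restriction to $M_0$. Moreover, $D$ restricts to zero on each $W_i$, and $K_N$ restricts to zero on each rational ball.

The boundary of $M_0$ is a union of lens spaces, so $H^1(\partial M_0)=H^2(\partial M_0)=0$. The common restriction is therefore represented by a closed $2$-form $\alpha$ with compact support in the interior of $M_0$. By the Mayer--Vietoris sequence, the extension of $\alpha$ by zero represents $D$ on $M$ and $K_N$ on $N$. Thus
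\[
K_N^2=\int_{M_0}\alpha\wedge\alpha=D^2=K_{\wh M'}^2,\qquad
K_N\cdot[\omega_N]=\int_{M_0}\alpha\wedge\omega=D\cdot[\omega].
\]
The first number is positive because $K_{\wh M'}$ is ample. So is the second, because a positive multiple of $D$ is represented by a nonzero effective divisor.
\end{proof}

We now isolate the one property of the glued pieces that the proof will use.

\begin{defn}\label{filling}
Let $\Gamma\subset U(2)$ be a finite group, possibly trivial, acting freely on $S^3$. An \emph{$S^1$-filling} of $\CC^2/\Gamma$ is a connected smooth $4$-manifold $Z$ with a smooth circle action, together with an identification of the complement of a compact subset of $Z$ with $\{|w|>R\}/\Gamma$. On this end, the action is required to come from a nontrivial homomorphism $S^1\to U(2)$ whose image commutes with $\Gamma$.
\end{defn}

If an orbifold $X$ has a chart modeled on $\CC^2/\Gamma$ at a point $p$, we can remove a small ball around $p$ and glue in a large compact part of $Z$ by a dilation. This is the replacement meant in Theorem \ref{monotone}.

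\begin{prop}\label{three}
The following spaces are $S^1$-fillings:
\begin{enumerate}
\item the blow-up of $\CC^2$ at the origin;
\item the minimal resolution of $\CC^2/\Gamma$, for a finite group $\Gamma\subset SU(2)$;
\item the ball $B_{n,m}$, with an open collar attached.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) and (2), let $S^1$ act on $\CC^2$ by scalars. This action commutes with $\Gamma$. It lifts to the blow-up of the origin. It also lifts to the minimal resolution, which is obtained by repeatedly blowing up isolated singular points, and these are necessarily fixed points.

For (3), let $\rho=|x|^2+|y|^2+|z|^2$. Choose a smooth function $\beta$ with $\beta(\rho)=1$ for $\rho\le1$ and $\beta(\rho)=0$ for $\rho\ge2$, and set
\[
Z=\{xy-z^n=\varepsilon\beta(\rho)\}/\ZZ_n .
\]
Away from the origin, the weighted cone $\{f=0\}$ is smooth and transverse to the level sets of $\rho$. For small $\varepsilon>0$, the same is then true of the perturbed set in the compact region $1\le\rho\le2$. So $Z$ is $B_{n,m}$ with an open collar attached, and for $\rho\geq2$ it coincides with the cone \eqref{cone}. The action
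\[
\tau\cdot(x,y,z)=(\tau^nx,\tau^{-n}y,z),\qquad \tau\in S^1,
\]
preserves $f$ and $\rho$ and commutes with $\ZZ_n$, so it induces an action on $Z$. On the end it is $(w_1,w_2)\mapsto(\tau w_1,\tau^{-1}w_2)$, which is unitary and commutes with $\Gamma_{n,m}$.
\end{proof}

\section{The Yamabe invariant and scalar curvature bounds}\label{yamabe}

In this section an orbifold is compact, connected and $4$-dimensional, with isolated singularities. Metrics and functions are smooth in the uniformizing charts. For a metric $g$ on $X$ with scalar curvature $s_g$, put
\[
Q_g(u)=\int_X\big(6|du|^2+s_gu^2\big)\,d\mu_g .
\]
For $u>0$, this is the total scalar curvature of $u^2g$, a metric of volume $\|u\|_4^4$. The Yamabe constant and the Yamabe invariant \cite{KoO,AB04} are
\[
Y(X,[g])=\inf_{u>0}\frac{Q_g(u)}{\|u\|_4^2},\qquad Y(X)=\sup_gY(X,[g]).
\]
From now on we drop the superscript from $Y^{orb}$, and we write $Y_-=\min\{Y,0\}$.

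We use two immediate consequences of the definition. First, $Q_g(u)\ge Y(X,[g])\|u\|_4^2$ holds for every smooth $u\ge0$, as one sees by adding a small constant to $u$. Second, if $s_g\ge-c$ for a constant $c\ge0$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
Y(X)\ge Y(X,[g])\ge-c\,\Vol(g)^{1/2}.
\end{equation}

\subsection{Compactified fillings and connected sums}

Let $Z$ be an $S^1$-filling of $\CC^2/\Gamma$. Adding a point at infinity, with the chart $w/|w|^2$, gives an orbifold $\wh Z$. The inversion commutes with $U(2)$, so the circle action extends to $\wh Z$ and is linear in this chart.

\begin{prop}[cf.\ \cite{Ch,PP}]\label{collapse}
For every $S^1$-filling $Z$ we have $Y(\wh Z)\ge0$.
\end{prop}

\begin{proof}
By averaging, choose an invariant metric $g$ on $\wh Z$. Its sectional curvature is at least $-\kappa$ for some $\kappa\ge0$. Let $V$ be the Killing field generating the action, and let $V^\flat$ be the dual $1$-form. For $\lambda>0$, the formula
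\[
g_\lambda=g-\frac{\lambda\,V^\flat\otimes V^\flat}{1+\lambda|V|^2}
\]
defines a smooth orbifold metric. It agrees with $g$ on $V^\perp$ and divides $|V|^2$ by $1+\lambda|V|^2$.

The map $(x,\theta)\mapsto e^{-i\theta}\cdot x$ is a Riemannian submersion from $(Z\times S^1,\,g+\lambda^{-1}d\theta^2)$ onto $(Z,g_\lambda)$. Indeed, at $\theta=0$ its kernel is spanned by $(V,1)$, a vector $v\perp V$ has horizontal lift $(v,0)$, and $V$ has horizontal lift $(V,-\lambda|V|^2)/(1+\lambda|V|^2)$. The product metric has sectional curvature at least $-\kappa$. By O'Neill's formula so does $g_\lambda$, and hence $s_{g_\lambda}\ge-12\kappa$ for all $\lambda$.

A nonzero Killing field on a connected manifold vanishes only on a set of measure zero. By dominated convergence,
\[
\Vol(g_\lambda)=\int_{\wh Z}\frac{d\mu_g}{\sqrt{1+\lambda|V|^2}}\longrightarrow0\qquad\text{as }\lambda\to\infty .
\]
Now apply \eqref{cs}.
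\end{proof}

Suppose that two orbifolds $X_1,X_2$ have fixed charts modeled on the same $\RR^4/\Gamma$ at points $p_1,p_2$. Their connected sum $X_1\#X_2$ is formed by removing a small ball from each chart and identifying the two boundaries by the identity of $S^3/\Gamma$.

\begin{prop}[cf.\ \cite{KoO,AB03,Ak}]\label{sum}
$Y_-(X_1\#X_2)\ge Y_-(X_1)+Y_-(X_2)$.
\end{prop}

\begin{proof}
Let $g_i$ be any metric on $X_i$, and let $w$ be the coordinate at $p_i$. We may assume that the matrix $A$ of $g_i$ at $w=0$ is the identity. Indeed, $A$ commutes with $\Gamma$, so we can pull $g_i$ back by a diffeomorphism equal to $A^{-1/2}$ near $0$, namely the time-one flow of a radial cutoff of the vector field $-\frac12(\log A)w$.

Choose a metric $\wt g_i$ on $X_i\setminus\{p_i\}$ which is conformal to $g_i$ and equals $|w|^{-2}g_i$ near $p_i$. Put $t=-\log|w|$. As $t\to\infty$, the metric $\wt g_i$ differs from the cylinder $dt^2+g_{S^3/\Gamma}$ by $O(e^{-t})$, together with all derivatives. This cylinder has scalar curvature $6$.

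For large $T$, use a fixed cutoff function of $t-2T$ to interpolate from $\wt g_i$ to the exact cylinder on $2T\le t\le2T+1$. Cut both pieces at $t=2T+2$ and join them. This gives a metric $g$ on $X_1\#X_2$, with $s_g>0$ on the neck formed by the two regions $t\ge T$.

Choose a smooth function $\phi:X_1\#X_2\to[0,\pi/2]$ which vanishes outside the neck, equals $\pi/2$ where $t\ge2T$, and satisfies $|d\phi|\le C/T$. Here and below, $C$ is independent of $T$. The support of $d\phi$ has volume at most $CT$, so $\big\||d\phi|^2\big\|_2\le CT^{-3/2}$.

Given $u>0$, write $u\cos\phi=u_1+u_2$, where $u_i\ge0$ is supported in the part of $X_i$ on which $g=\wt g_i$. The two supports are disjoint, and
\[
|d(u\cos\phi)|^2+|d(u\sin\phi)|^2=|du|^2+u^2|d\phi|^2 .
\]
It follows that
\[
Q_g(u)=Q_g(u_1)+Q_g(u_2)+Q_g(u\sin\phi)-6\int u^2|d\phi|^2\,d\mu_g .
\]
By conformal invariance,
\[
Q_g(u_i)\ge Y(X_i,[g_i])\,\|u_i\|_4^2\ge Y_-(X_i,[g_i])\,\|u\|_4^2 .
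\]
The third term is nonnegative, because $u\sin\phi$ is supported in the neck. The last term is at least $-CT^{-3/2}\|u\|_4^2$, by Cauchy--Schwarz. Hence
\[
Y(X_1\#X_2)\ge Y(X_1\#X_2,[g])\ge Y_-(X_1,[g_1])+Y_-(X_2,[g_2])-CT^{-3/2}.
\]
Let $T\to\infty$ and take the supremum over $g_1$ and $g_2$. The resulting lower bound is nonpositive, so it holds for $Y_-(X_1\#X_2)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
Replacing a neighborhood of $p$ with $Z$ produces $X'=X\#\wh Z$, the sum being taken at $p$ and at the point at infinity. Propositions \ref{sum} and \ref{collapse} give $Y_-(X')\ge Y_-(X)+Y_-(\wh Z)=Y_-(X)$.
\end{proof}

\subsection{The two bounds}

The lower bound comes from the orbifold version of the Aubin--Yau theorem.

\begin{thm}[R.~Kobayashi \cite{KoR}]\label{KE}
A compact complex surface $X$ with isolated quotient singularities and ample canonical class has an orbifold K\"ahler metric $g$ with $\operatorname{Ric}_g=-g$.
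\end{thm}

This metric has scalar curvature $-4$ and K\"ahler class $2\pi K_X$, so its volume is $2\pi^2K_X^2$. By \eqref{cs},
\begin{equation}\label{lower}
Y_-(X)\ge-4\pi\sqrt{2K_X^2}.
\end{equation}

The upper bound comes from Seiberg--Witten theory.

\begin{thm}[LeBrun {\cite[Theorem 4]{L96}}]\label{SW}
Let $(X,\omega)$ be a closed symplectic $4$-manifold such that $b^+(X)>1$ or $K_X\cdot[\omega]>0$. For $l\ge1$, all metrics $g$ on $X\#l\cpb$ satisfy $\int s_g^2\,d\mu_g\ge32\pi^2K_X^2$.
\end{thm}

On a closed $4$-manifold one has $\inf_g\int s_g^2\,d\mu_g=(Y_-)^2$ \cite[Proposition 1]{L99}. So if $K_X^2>0$, Theorem \ref{SW} gives
\begin{equation}\label{upper}
Y_-(X\#l\cpb)\le-4\pi\sqrt{2K_X^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We pass from $\wh M'$ to $\wh M$ by resolving rational double points, from $\wh M$ to $N$ by inserting the balls $B_{n_i,m_i}$, and from $N$ to $N\#l\cpb$ by blowing up points. By Proposition \ref{three}, Theorem \ref{monotone} applies to each of these operations. By Proposition \ref{numbers}, we have $K_{\wh M'}^2=c_1^2(N)>0$, and \eqref{upper} applies to $N$. Together with \eqref{lower} for $\wh M'$, this gives, for every $l\ge1$,
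\[
-4\pi\sqrt{2c_1^2(N)}\le Y_-(\wh M')\le Y_-(\wh M)\le Y_-(N)\le Y_-(N\#l\cpb)\le-4\pi\sqrt{2c_1^2(N)}.
\]
All the terms are therefore equal. They are negative, so $Y_-=Y$ for each of the four spaces. This proves the formula.

It remains to show that $N$ is minimal; it is then of general type by Proposition \ref{numbers}. As in \cite{S14}, we deduce this from the value of $Y(N)$. Suppose that $E$ is the class of a symplectic sphere of square $-1$, with area $a>0$. Blowing it down gives a symplectic manifold $(X,\omega_X)$ with $N=X\#\cpb$. In $H^2(N;\RR)$ we have
\[
K_X=K_N-E,\qquad[\omega_X]=[\omega_N]+aE,\qquad K_X^2=K_N^2+1.
\]
The four classes $K_X$, $K_N$, $[\omega_N]$, $[\omega_X]$ have positive squares. The products of consecutive classes in this list are
\[
K_N^2+1,\qquad K_N\cdot[\omega_N],\qquad[\omega_N]^2+a^2,
\]
and these are also positive. If $b^+=1$, the four classes thus lie in the same component of the positive cone, so $K_X\cdot[\omega_X]>0$. Hence \eqref{upper} applies to $X$ whatever the value of $b^+$. It yields $Y(N)\le-4\pi\sqrt{2(c_1^2(N)+1)}$, contradicting the formula just proved.
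\end{proof}

\end{document}
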